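# Optimal driving frequency and noise-induced delay of low-high density transitions in stochastic bistable plasma-condensate systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the mean passage time from the low-density to the high-density state of a plasma-condensate system in an oscillating and fluctuating electric field. We prove that an optimal driving frequency exists at every amplitude and every noise intensity $\sigma^2$, for both zero and random initial phase. Near the threshold amplitude we derive a universal scaling law for the mean passage time and locate its global minimum over all frequencies. The optimal frequency is proportional to the excess amplitude and crosses over to $\sigma^{4/3}$ at the threshold. In the scaling limit, the mean passage time below the cut-off frequency is a unimodal function of the noise intensity. Noise increases it by a factor smaller than three, and this constant is sharp.

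**Key words:** stochastic systems, bistable systems, mean passage time, resonant activation

## 1. Introduction

In plasma-condensate devices, the electric field near the substrate transfers adatoms between the layers of a growing film. Modulating this field offers a way to switch a layer from low to high coverage. Dvornichenko, Kharchenko and Kharchenko [1] simulated such switching in a one-layer model at one point of its phase diagram. They found a minimum of the mean passage time (mpt) as a function of frequency at weak noise. They also found that, in a certain frequency range, noise first delays and then accelerates the transition.

These effects are known as resonant activation [2] and noise-enhanced stability [3]. Resonant activation was shown to be typical for randomly fluctuating barriers in [4]. For strong periodic driving, the two effects were studied by simulations and approximate methods in [5, 6]. Weak-noise escape rates below the threshold were obtained in [7, 8].

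Near the threshold, Berglund and Gentz [9] identified the critical scale $\sigma\sim\omega^{3/4}$ and bounded the transition probability on either side of it. Scaling of the activation energy was found in [10]. The work closest to ours is that of Ritchie, Karabacak and Sieber [11]. For a single overshoot of a fold they obtained the deterministic threshold and the stochastic normal form used below, and computed the escape probability numerically. To our knowledge, these works give neither the global optimum of the mpt nor the shape and size of the delay.

Our aim is to determine these quantities with proofs. We borrow three tools: boundary layers at high frequency [12], the correspondence between Riccati diffusions and random Schrödinger operators [13, 14], and log-concavity of Gaussian measures [15].

Section 2 specifies the model. In section 3 we prove that the optimum exists, find it near the threshold, and analyze the influence of noise. Section 4 contains the conclusions.

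## 2. Model of adsorptive system

The adsorbate concentration obeys the Langevin equation of [1],

$$dx=[f(x)+A\gamma(x)\sin(\omega t+\varphi)]\,dt+\sqrt2\,\sigma\gamma(x)\circ dB_t, \tag{1}$$

where $B$ is a Brownian motion and

$$f=\alpha(1-x)\nu-x\nu e^{\lambda}+u_0\gamma+\beta_0^2/2,\qquad \gamma=\beta_0[(1-2x)\sqrt x+\beta_0/4],$$

$$\nu=(\sqrt x+\beta_0/2)^2[1-(\sqrt x-\beta_0/2)^2],\qquad \lambda=-2\varepsilon x(\sqrt x+\beta_0/2)^2 .$$

The process starts at the low-density state $x_-$. We write $\tau$ for the first time it reaches the high-density state $x_+$, and set $\mathrm{mpt}=\mathbb E\tau$. The protocol of [1] is $\varphi=0$. That paper specifies neither the stochastic calculus nor a boundary condition. We use the Stratonovich calculus and a reflecting wall at an arbitrary $x_w\in(0,x_-)$.

We need only that $f$ and $\gamma$ are smooth on $[x_w,x_+]$ and have the following properties.

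**(H1)** The only zero of $\gamma$ is a simple zero $x_0\in(x_-,x_+)$, with $\gamma>0$ to its left. Moreover, $f>0$ on $[x_0,x_+)$ and $f(x_+)=0$.

**(H2)** On $[x_w,x_0)$ the function $-f/\gamma$ attains its maximum $A_0>0$ at a single point $x_m>x_-$, and this maximum is non-degenerate.

For the values $\alpha=0.064$, $\varepsilon=4$, $u_0=0.7$, $\beta_0=0.1$ of [1], substitution gives $x_-\approx0.30$, $x_0\approx0.517$, $x_+\approx0.54$ and $f(x_0)\approx5\cdot10^{-4}$. Assumption (H2) says that a static increase $A_0$ of the field destroys the low-density state through an ordinary fold. We take it as a hypothesis, and it is not used in section 3.1.

Since $\gamma(x_0)=0<f(x_0)$, the point $x_0$ can be crossed only upwards. Below it, the variable $y=\int_{x_m}^x dx'/\gamma$ satisfies

$$dy=[F(y)+A\sin(\omega t+\varphi)]\,dt+\sqrt2\,\sigma\,dB_t,\qquad F=f/\gamma, \tag{2}$$

and $x_0$ corresponds to $y=+\infty$, where $F$ grows exponentially. By (H2),

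$$F(y)+A_0=cy^2+O(y^3),\qquad c=\tfrac12\gamma^2(f/\gamma)''\big|_{x_m}>0,$$

and $F+A_0$ is bounded below everywhere by a positive multiple of $y^2$. We shall often use that solutions driven by the same noise remain ordered.

## 3. Mean passage time

### 3.1. Optimization at arbitrary noise intensity

Put $\mathcal D=\gamma\partial_x$ and $L_0=\sigma^2\mathcal D^2+f\partial_x$. We first show that the zero of $\gamma$ causes no loss of smoothness.

**Lemma 1.** *For smooth $j$ and real $b_1,b_2$, there is a smooth $T$ on $[x_w,x_+]$ with $L_0T=-j$, $\mathcal DT(x_w)=b_1$ and $T(x_+)=b_2$.*

*Proof.* The derivative $v=T'$ must solve $Pv'+Sv=-j$, where $P=\sigma^2\gamma^2$ and $S=f+\sigma^2\gamma\gamma'$. At $x_0$, $P$ has a double zero and $S>0$. Hence the Taylor coefficients of $v$ at $x_0$ are determined recursively. By Borel's lemma, some smooth function solves the equation up to an error that is flat at $x_0$, that is, vanishes there to all orders.

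We find the correction by variation of constants, integrating from $x_w$ on the left of $x_0$ and from $x_0$ on the right. The kernel $\exp(-\int_{x'}^xS/P)$ is at most one near $x_0$. On the left it is $O(e^{-k/|x-x_0|})$, with $k>0$, when $x'$ is at least twice as far from $x_0$ as $x$. So the correction is flat, and by the equation so are its derivatives. The initial value at $x_w$ and the constant of integration fit $b_1$ and $b_2$. ∎

Let $T(x;a)$ be the mean passage time from $x$ when the driving term $A\sin(\omega t+\varphi)$ is replaced by a constant $a$. Lemma 1 and Dynkin's formula give

$$|\gamma(x)|\,T'(x;a)=-\frac1{\sigma^2}\int_{e(x)}^x\exp\Big(-\int_{x'}^x\frac{f+a\gamma}{\sigma^2\gamma^2}\Big)\frac{dx'}{|\gamma(x')|}, \tag{3}$$

where $e(x)=x_w$ for $x<x_0$ and $e(x)=x_0$ for $x>x_0$. Define

$$T_0=T(\cdot\,;0),\qquad g=\mathcal DT_0,\qquad H=\int_{x_-}^{x_0}\exp\Big(-\int_{x_w}^{x}\frac f{\sigma^2\gamma^2}\Big)\frac{dx}{\gamma(x)} .$$

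By (3), $g(x_-)<0<g(x_+)$.

**Theorem 1.** *Assume (H1), and fix $A>0$ and $\sigma>0$. As $\omega\to\infty$, uniformly in $\varphi$,*

$$\mathrm{mpt}=T_0(x_-)-\frac{A|g(x_-)|\cos\varphi}{\omega}-\frac{A^2}{\sqrt8\,\sigma\,\omega^{3/2}}\Big(|g(x_+)|+\frac H{\sigma^2}\Big)+O(\omega^{-2}). \tag{4}$$

*Both for $\varphi=0$ and for uniformly distributed $\varphi$, the mpt attains its global minimum at a frequency $0<\omega_{\rm opt}<\infty$. This minimum is strictly smaller than both limits, $\omega\to0$ and $\omega\to\infty$.*

*Proof.* Put $h=\omega^{-1/2}$ and $\theta=\omega t+\varphi$. The generator of $(x,\theta)$ is
$$\mathcal L=h^{-2}\partial_\theta+L_0+A\sin\theta\,\mathcal D .$$
Let $d_+$ and $d_-$ be the distances from $x_+$ and $x_w$ in the metric $dx/|\gamma|$. Near the respective end, $\mathcal D=\partial/\partial d_\pm$. We seek an approximate solution of $\mathcal L\Theta=-1$ in the form

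$$\Theta=\sum_{j=0}^6h^j\Big[T_j(x,\theta)+\sum_\pm\chi_\pm(x)\,Y_j^\pm(d_\pm/h,\theta)\Big].$$

Here $\chi_\pm$ are cut-offs equal to one near the ends, and $Y_j^\pm(\eta,\theta)$ decay as $\eta\to\infty$. Collecting powers of $h$ gives

$$\partial_\theta T_{j+2}+(L_0+A\sin\theta\,\mathcal D)T_j=-\delta_{j0},$$

$$(\partial_\theta+\sigma^2\partial_\eta^2)Y_j^\pm=-\big[(f/\gamma)_{\rm end}+A\sin\theta\big]\partial_\eta Y_{j-1}^\pm+\dots$$

The dots denote polynomials in $\eta$ multiplying $\partial_\eta Y_i^\pm$ with $i<j-1$. The boundary conditions are $T_j+Y_j^+=0$ at $x_+$ and $\mathcal DT_j+\partial_\eta Y_{j+1}^-=0$ at $x_w$.

This system can be solved recursively; a bar denotes the average over $\theta$.

- The oscillating part of $T_j$ is determined by $T_{j-2}$.
- The layer equations are solvable in finite sums of terms $\eta^ne^{ik\theta-p\eta}$ with $\operatorname{Re}p>0$.
- Each harmonic $k\ne0$ has one decaying homogeneous solution, which fits the boundary condition for that harmonic.
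- The averages $\bar Y_j^+$ and $\bar Y_{j+1}^-$ are fixed by lower orders. Lemma 1 then gives $\bar T_j$ with the required boundary data.

The result vanishes at $x_+$, satisfies $\mathcal L\Theta=-1+O(h^5)$, and has $\mathcal D\Theta=O(h^6)$ at the wall. A smooth correction of size $h^6$ removes the last defect and leaves $\mathcal L\Theta=-1+O(h^4)$. Dynkin's formula yields $\mathrm{mpt}=\Theta(x_-,\varphi)[1+O(h^4)]$.

We now compute the first terms. Let $p=(1-i)/(\sqrt2\sigma)$, and note that $g=0$ and $\mathcal Dg=-\sigma^{-2}$ at the wall. Then $T_1=0$ and $T_2=Ag\cos\theta$. The leading layers are

$$Y_2^+=-Ag(x_+)\operatorname{Re}e^{i\theta-p\eta},\qquad Y_3^-=-\frac A{\sigma^2}\operatorname{Re}\frac{e^{i\theta-p\eta}}p .$$

Averaging the next layer equations and integrating once gives $\sigma^2\partial_\eta\bar Y_{j+1}=-A\,\overline{Y_j\sin\theta}$. Since $\operatorname{Im}(1/p)=\sigma/\sqrt2$, we obtain

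$$\bar Y_3^+(0)=\frac{A^2g(x_+)}{\sqrt8\,\sigma},\qquad \partial_\eta\bar Y_4^-(0)=-\frac{A^2}{\sqrt8\,\sigma^3}.$$

The function $T_3$ is independent of $\theta$. It solves $L_0T_3=0$, with boundary data equal to minus these two numbers. This proves (4).

It remains to control finite frequencies. By Girsanov's theorem, the laws on $[0,t]$ for two drivings $a_1,a_2$ have relative entropy at most $(4\sigma^2)^{-1}\int_0^t(a_1-a_2)^2$. So these laws depend continuously on $(\omega,\varphi)$ in total variation, including at $\omega=0$.

Without driving, $x_+$ is reached from any point within the time $t_0=2\max T_0$ with probability at least $1/2$. With driving, Girsanov's theorem and the Cauchy–Schwarz inequality bound this probability below by $\frac14e^{-A^2t_0/2\sigma^2}$. Thus $\tau$ has uniformly exponential tails, and the mpt is continuous for $\omega\ge0$.

At $\omega=0$ the mpt equals $T(x_-;A\sin\varphi)$. This is $T_0(x_-)$ for $\varphi=0$. Its phase average is at least $T_0(x_-)$, because (3) shows that $T$ is convex in $a$. In both cases, (4) shows that the mpt tends to $T_0(x_-)$ from below as $\omega\to\infty$. The minimum is therefore attained in between. ∎

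It follows that the optimization seen in [1] needs neither weak noise nor a large amplitude. Bistability was not used either. The proof also applies when $\gamma$ has no zero, with the integral $H$ extended to $x_+$. In particular, it covers additive noise in any smooth potential.

### 3.2. Limit of quasi-deterministic driving

From now on we assume (H1) and (H2) and set $\varphi=0$. Near the threshold $A_0$ there are two characteristic frequencies,

$$\omega_c=(A-A_0)\sqrt{\frac{2c}{A_0}},\qquad \omega_\sigma=(\sqrt2\,c\sigma)^{4/3}\sqrt{\frac2{cA_0}} .$$

For $A>A_0$, the first is the deterministic cut-off given by the criterion of [11]. We put

$$m=\omega_c/\omega,\qquad s=(\omega_\sigma/\omega)^{3/4}.$$

Let $W$ be a two-sided Brownian motion. Define

$$Q_0(\psi)=\int(\psi'^2+r^2\psi^2)\,dr,\qquad N(\psi)=\int\psi^2\,dW,$$

where $N$ is understood through integration by parts. The ground state energy of a harmonic oscillator in a white-noise potential is

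$$\Lambda(s)=\inf\{Q_0(\psi)-sN(\psi):\ \psi\in C_c^\infty(\mathbb R),\ \|\psi\|=1\}.$$

In particular, $\Lambda(0)=1$. Our scaling function is

$$\Psi(m,s)=\frac{1+q}{1-q},\qquad q=q(m,s)=\mathbb P(\Lambda(s)\ge m). \tag{5}$$

**Theorem 2.** *Let $\omega\to0$ and $(m,s)\to(m_*,s_*)\in\mathbb R\times[0,\infty)$. If $(m_*,s_*)\neq(1,0)$, then*

$$\omega\cdot\mathrm{mpt}\to\pi\,\Psi(m_*,s_*), \tag{6}$$

*where $\Psi=\infty$ if $q=1$. In all cases, $\liminf\omega\cdot\mathrm{mpt}\ge\pi$.*

We first collect the properties of $\Lambda$. Let $K$ be the smallest constant such that

$$|W(r')-W(r)|\le K(\varrho\,|r'-r|)^{1/3},\qquad\varrho=\max(1,|r|,|r'|). \tag{7}$$

The $\frac13$-Hölder constant of $W$ on $[-2^j,2^j]$ is distributed as $2^{j/6}$ times that on $[-1,1]$. Summing over $j$ with the weights $2^{-j/3}$ shows that all moments of $K$ are finite.

Let $\psi_0=\pi^{-1/4}e^{-r^2/2}$ and $Z=N(\psi_0)$. The variable $Z$ is centred Gaussian with standard deviation $\kappa=(2\pi)^{-1/4}$. Let $Q_R$ be the form $Q_0-sN$ with integrals over $[-R,R]$ and no boundary conditions.

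**Lemma 2.**

*(a) Almost surely $\Lambda$ is finite. If $\Lambda>m$, then for all large integers $R$ we have $Q_R(\psi)>m\|\psi\|^2$ for every non-zero $\psi\in H^1(-R,R)$.*

*(b) We have $\Lambda\le1-sZ$ and $|Z|\le CK$. If $sK$ is below an absolute constant, then $\Lambda\ge1-sZ-Cs^2K^2$.*

*(c) For $s>0$ we have $0<q<1$, and $q$ is a log-concave function of $(1/s,m/s)$. In particular, $q$ is continuous and $\Lambda(s)$ has no atoms.*

*Proof.* On a unit interval, integration by parts and (7) bound $|\int\psi^2dW|$ by $CK\varrho^{1/3}(\|\psi\|^2+\|\psi\|\|\psi'\|)$, with norms over that interval. Summing over intervals gives

$$|N(\psi)|\le CKQ_0(\psi)\ \text{ on }\mathbb R,\qquad Q_R(\psi)\ge\int(r^2/2-C_W)\psi^2\,dr, \tag{8}$$

where $C_W$ depends only on $sK$.

(a) Finiteness follows from (8). Choose $\chi_1^2+\chi_2^2=1$ with $|\chi_i'|\le C/R$, where $\chi_1=1$ on $[-R/2,R/2]$ and $\chi_1=0$ near $\pm R$. Then

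$$Q_R(\psi)=\sum_iQ_R(\chi_i\psi)-\sum_i\|\chi_i'\psi\|^2\ge\big[\min(\Lambda,R^2/8-C_W)-CR^{-2}\big]\|\psi\|^2 .$$

(b) The first two bounds follow by testing with $\psi_0$. Write a normalized $\psi$ as $a\psi_0+\chi$ with $\chi\perp\psi_0$. The second oscillator level is 3, so $Q_0(\psi)\ge1+\frac23Q_0(\chi)$. By (8) and polarization,
$$N(\psi)\le Z+CK\big[Q_0(\chi)^{1/2}+Q_0(\chi)\big].$$
Minimizing over the value of $Q_0(\chi)$ gives the lower bound.

(c) Part (b) gives $q<1$. Next, add a constant $n$ to the potential on $[-n,n]$. By (8), this almost surely raises $\Lambda$ above $m$ for large $n$. Each such change is a Cameron–Martin shift of $W$, so $q>0$.

Finally, the event $\Lambda\ge m$ is the closed set of paths on which
$$s^{-1}Q_0(\psi)-(m/s)\|\psi\|^2-N(\psi)\ge0\quad\text{for all }\psi .$$
These inequalities are jointly linear in $(1/s,m/s,W)$. A Gaussian measure satisfies $\mathbb P(tE_1+(1-t)E_2)\ge\mathbb P(E_1)^t\,\mathbb P(E_2)^{1-t}$ for $0<t<1$ [15]. Hence $q$ is log-concave, and a positive log-concave function on an open half-plane is continuous. ∎

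*Proof of Theorem 2.* Put $\Omega=\omega\sqrt{cA_0/2}$ and rescale

$$r=\sqrt\Omega\,\big(t-\pi/2\omega\big),\qquad z=cy/\sqrt\Omega .$$

The first period becomes $[-U,3U]$, with $U=\pi\sqrt\Omega/2\omega\to\infty$. The wall lies at a distance of order $U$ below zero. Equation (2) becomes

$$dz=[G(z)+m-V(r)]\,dr+s\,dW, \tag{9}$$

where $G=(c/\Omega)(F+A_0)$ and $V=(cA/\Omega)(1-\sin\omega t)$.

Locally uniformly, $G\to z^2$ and $V\to r^2$. There is also a constant $k>0$ such that $G\ge kz^2$ everywhere and $kr^2\le V\le2r^2$ on $[-U,3U]$. We use the same path $W$ for all $\omega$. In steps 1–4, the choice of $R$ and the required smallness of $\omega$ depend on this path, but not on the starting point.

For $r_1<r_2$, both in $(-\infty,-R]$ or both in $[R,\infty)$, put $J=\int_{r_1}^{r_2}r^2dr$. Then $J\ge\varrho^2(r_2-r_1)/3$, and (7) gives

$$s|W(r_2)-W(r_1)|\le3sKR^{-1/3}(1+J). \tag{10}$$

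*Step 1: no escape away from the peak.* Take $R$ large. For $|z|\le2$ and $|r|\ge R$, the drift in (9) is at most $-kr^2/2$. By (10), while the path stays in this strip,

$$z(r_2)-z(r_1)<1-kJ/4 .$$

So $z$ cannot rise by one unit inside the strip, and it cannot remain there throughout $[R,3U]$. This has two consequences:

- If $z(-U)\le-1$, then $z<0$ on $[-U,-R]$.
- If $z(R)\le0$, then $z<1$ on $[R,3U]$ and $z(3U)\le-1$.

*Step 2: a lower bound before the peak.* Fix $\ell$ with $k\ell^2\ge4$, and put $\tilde z=z+\ell|r|$ for $r\le-R$. Wherever $\tilde z\le0$, its drift is at least $2r^2+m-\ell\ge r^2$. By (10), its increments there are at least $J/2-1$; reflection only adds to them.

Initially $\tilde z\ge-CU$, while the total $J$ is of order $U^3$. So $\tilde z$ reaches zero before $-R$ and afterwards stays above $-1$. Hence $z(-R)\ge-\ell R-1$.

*Step 3: passage through the peak.* On $[-R,R]$ the limit of (9) is

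$$dz=(z^2+m_*-r^2)\,dr+s_*\,dW .$$

The substitution $z=-\psi'/\psi$ turns it into $-\psi''+(r^2-s_*\dot W)\psi=m_*\psi$. This is a linear system with continuous coefficients for $\psi$ and $\psi'+s_*W\psi$. Blow-up of $z$ corresponds to a zero of $\psi$. Below, $\Lambda$ and $Q_R$ are taken at $s_*$.

Suppose that $\Lambda>m_*$, and take $\psi(-R)=1$, $\psi'(-R)=0$. Integration by parts shows that the form of $\psi$ on $[-R,r]$ equals $m_*\int_{-R}^r\psi^2+\psi(r)\psi'(r)$. If $\psi$ had a zero in $(-R,R]$, extending it by zero would contradict Lemma 2(a). The same lemma then gives $\psi(R)\psi'(R)>0$. So the solution with $z(-R)=0$ stays finite and has $z(R)<0$.

By continuous dependence, this also holds for (9) at small $\omega$. By ordering and step 1, a path starting at $z\le-1$ does not escape and ends the period at $z\le-1$.

Suppose instead that $\Lambda<m_*$. For large $R$, some $\psi$ supported in $(-R,R)$ has $Q_R(\psi)<m_*\|\psi\|^2$. A solution $z$ that is finite on $[-R,R]$ would give

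$$Q_R(\psi)-m_*\|\psi\|^2=\int(\psi'+z\psi)^2\,dr\ge0,$$

which is impossible. So the solution starting from $-\ell R-1$ blows up to $+\infty$. By step 2 and ordering, the solution of (9) reaches any prescribed level $M$ by the time $R$, once $\omega$ is small.

*Step 4: reaching $x_0$.* Choose $M>4/k$ so large that, on $[-R,R+1]$, the oscillation of $sW$ is at most $M/4$ and the drift is at least $kz^2/2$ for $z\ge M/2$. After $z$ reaches $M$, subtract from it the subsequent increment of $sW$. The difference $\hat z$ obeys $\hat z'\ge k\hat z^2/4$, so it blows up within unit time. Together with step 1, this shows that $x_0$ is crossed at the phase $\omega t=\pi/2+o(1)$.

*Step 5: reaching $x_+$.* The noise accumulated over a whole period is of order $\sigma\omega^{-1/2}=O(\omega^{1/4})$ in probability. Fix a small $\vartheta>0$.

Near $x_+$, the coordinate $\int dx/|\gamma|$ has additive noise and drift $f/|\gamma|-A\sin\omega t$. For phases in $[\pi/4,\pi-\vartheta]$, this drift is negative in a fixed strip below $x_+$. With probability tending to one, the strip is not crossed.

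For phases in $[\pi+\vartheta,\pi+2\vartheta]$, the drift of $x$ is bounded below by a positive constant on $[x_0,x_+]$. This stage lasts a time $\vartheta/\omega\to\infty$, so $x_+$ is reached with probability tending to one. Thus a successful passage ends at the phase $\pi+o(1)$. Steps 1 and 5 also prove the last assertion of the theorem.

*Step 6: summation over periods.* If $(m_*,s_*)\ne(1,0)$, then $\Lambda(s_*)\neq m_*$ almost surely. The initial point lies in $\{z\le-1\}$. Uniformly over this set, a period ends in the same set with probability $q+o(1)$, and completes the passage at the phase $\pi+o(1)$ with probability $1-q+o(1)$.

If $q=1$, then $\omega\tau\to\infty$ in probability. Otherwise, the Markov property shows that $\omega\tau$ converges in law to $(2n+1)\pi$, where $n\ge0$ has probability $(1-q)q^n$. Comparison with a path restarted at the wall in each period gives $\mathbb P(\omega\tau>2\pi n)\le(q+o(1))^n$. Hence the means converge, and
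$$\sum_{n\ge0}(2n+1)(1-q)q^n=\Psi.\qquad∎$$

To find the global optimum, we must also exclude all frequencies outside the scaling region. Let $\mathrm{mpt}_{\min}$ be the minimum over all $\omega>0$, and let $\omega_{\rm opt}$ be any minimizer.

**Theorem 3.** *Let $A\to A_0$ and $\sigma\to0$, with $\sigma>0$.*

*(a) If $\omega_c/\omega_\sigma\to\zeta\in\mathbb R$, then*

$$\omega_\sigma\,\mathrm{mpt}_{\min}\to\Gamma(\zeta)=\min_{v>0}\frac\pi v\,\Psi(\zeta/v,\,v^{-3/4})\in(0,\infty). \tag{11}$$

*Every limit point of $\omega_{\rm opt}/\omega_\sigma$ is a minimizer $v\in(0,\infty)$.*

*(b) If $\omega_c/\omega_\sigma\to+\infty$, then $\omega_{\rm opt}/\omega_c\to1$ and $\omega_c\,\mathrm{mpt}_{\min}\to\pi$.*

*Proof.* Put $\mu=\max(\omega_c,\omega_\sigma)$ and $\delta=A-A_0=O(\mu)$. We claim that, for every fixed $L$,
$$\mathbb P(\tau\le L/\mu)\to0\quad\text{if }\omega/\mu\to0\text{ or }\omega/\mu\to\infty .$$
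The noise accumulated up to the time $L/\mu$ is of order $\sigma\mu^{-1/2}=O(\mu^{1/4})$ in probability. We consider three cases.

*Case $\omega/\mu\to0$.* Here $A\sin\omega t\to0$ on the whole time interval. The drift in (2) is then negative in a fixed strip around $y=0$, and the vanishing noise cannot carry the path across it.

*Case $\omega/\mu\to\infty$ and $\omega\le\omega_0$,* where $\omega_0$ is a small constant. Now $m\to0$ and $s\le(\mu/\omega)^{3/4}\to0$. Apply steps 1 and 3 with $m_*=1/2$, $s_*=0$ and a fixed large $R$. By continuous dependence and ordering, there are $\omega_0,\eta_0>0$ such that a period starting in $\{z\le-1\}$ ends there, without escape, whenever $sK\le\eta_0$.

The failure probability per period is at most $Cs^4\le C(\mu/\omega)^3$. There are at most $1+L\omega/\mu$ periods, so the total tends to zero.

*Case $\omega\ge\omega_0$.* In a narrow strip $0\le y\le b$, the drift is at most $2cb^2+|\delta|-A(1-\sin\omega t)$. Its integral over any time interval of length $t$ is at most

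$$(2cb^2+|\delta|)\,t-A\max(0,\,t-2/\omega_0)\le2(2cb^2+|\delta|)/\omega_0 .$$

For a small fixed $b$ and small $\delta$, this is less than $b/2$. Again the vanishing noise cannot carry the path across the strip. The claim follows.

Thus $\mu\cdot\mathrm{mpt}\to\infty$ outside the region $\omega\asymp\mu$. Inside it, Theorem 2 applies along every subsequence on which $\omega/\mu$ converges. This gives (a).

In case (b), let $\omega/\omega_c\to v$. Then $\omega_c\,\mathrm{mpt}$ tends to $\pi/v$ for $v<1$ and to infinity for $v>1$. Its lower limit is at least $\pi$ for $v=1$. This gives (b). ∎

It follows that at weak noise the mpt decreases as $\pi/\omega$ up to the cut-off $\omega_c$, and the optimum lies at this edge. Exactly at the threshold amplitude,

$$\omega_{\rm opt}\asymp\sigma^{4/3},\qquad \mathrm{mpt}_{\min}\sim\Gamma(0)\sqrt{cA_0/2}\;(\sqrt2\,c\sigma)^{-4/3}.$$

### 3.3. Noise-induced effects

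For $\omega<\omega_c$, that is, for $m>1$, we have $\Psi(m,0)=1$. Hence $\Psi(m,s)$ is the factor by which noise changes the mpt in the scaling limit. Let $\Phi$ be the standard normal distribution function.

**Theorem 4.**

*(a) For $m\le1$, $\Psi$ is non-increasing in $s>0$.*

*(b) For $m>1$, $\Psi$ is unimodal in $s$: it is first non-decreasing and then non-increasing. It exceeds 1 for all $s>0$, and tends to 1 as $s\to0$ and as $s\to\infty$.*

*(c) For $m>1$ and $s>0$,*

$$q\le\Phi\Big(-\frac{m-1}{\kappa s}\Big),\qquad 1<\Psi<3,\qquad\sup_{m>1,\,s>0}\Psi=3. \tag{12}$$

*(d) We have $\zeta\Gamma(\zeta)\to0$ as $\zeta\downarrow0$. As $\zeta\to+\infty$,*

$$\zeta\Gamma(\zeta)=\pi\Big[1+(\kappa+o(1))\,\zeta^{-3/4}\sqrt{\tfrac32\ln\zeta}\,\Big]. \tag{13}$$

*Proof.* (a) For $m\le1$, the form $Q_0-m\|\cdot\|^2$ is non-negative. So the event in the proof of Lemma 2(c) grows with $1/s$.

(b), (c) At fixed $m$, Lemma 2(c) shows that $q$ is positive and log-concave in $1/s$. Hence $q$ is unimodal, and so is $\Psi$, which increases with $q$.

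The inequality $\Lambda\le1-sZ$ gives the bound on $q$ in (12). Therefore $q<1/2$ and $\Psi<3$, and $q\to0$ as $s\to0$.

For the limit $s\to\infty$, take $n$ normalized test functions with disjoint supports. The event $\Lambda\ge m$ requires $N(\psi_j)\le[Q_0(\psi_j)-m]/s$ for each of them. The variables $N(\psi_j)$ are independent centred Gaussians, so $\limsup q\le2^{-n}$ for every $n$.

Finally, Lemma 2(b) gives $(\Lambda-1)/s\to-Z$ as $s\to0$. Along $m=1+s^2$ we get $q\to1/2$ and $\Psi\to3$.

(d) Since $q$ is non-increasing in $m$, we have $\Gamma(\zeta)\le\Gamma(0)$ for $\zeta\ge0$. This proves the first claim.

For the second, put $\epsilon=\zeta^{-3/4}$ and $L=\sqrt{2\ln(1/\epsilon)}$. Then

$$\zeta\Gamma(\zeta)/\pi=\min_{m>0}\,m\,\Psi(m,\epsilon m^{3/4}).$$

At $m=1+\kappa\epsilon L$, the bound (12) gives $q=O(\epsilon)$. This proves the upper bound in (13).

For the lower bound, fix $\eta\in(0,1)$ and put $m_1=1+(1-\eta)\kappa\epsilon L$. We show that $m\Psi\ge m_1$ for all $m>0$ when $\epsilon$ is small.

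- For $m\ge m_1$ this is immediate.
- For $1\le m<m_1$, Lemma 2(b) and the moments of $K$ give
$$q\ge\mathbb P\big(-Z\ge(1-\eta)\kappa L+1\big)-O(\epsilon^2)=\epsilon^{(1-\eta)^2+o(1)} .$$
This is much larger than $\epsilon L$, and $m\Psi\ge1+2q$.
- For $1/2\le m<1$, we have $q\ge q(1,s)=1/2+o(1)$, so $m\Psi\ge3/2-o(1)$.
- For $m<1/2$, Lemma 2(b) gives $1-q\le\mathbb P(CsK>1/2)\le C'\epsilon^2m^{3/2}$. Hence $m\Psi\to\infty$ uniformly.

Letting $\eta\to0$ proves (13). ∎

The delay therefore has a simple mechanism. A fluctuation can make the system miss a maximum of the field, and each miss costs a full period. Below the cut-off, a miss has probability less than one half. Strong noise makes misses rare again.

The quantity $\zeta\Gamma(\zeta)$ is the limit of $\omega_c\,\mathrm{mpt}_{\min}$, and $\zeta^{-3/4}$ is proportional to $\sigma$ at fixed amplitude. So weak noise increases even the optimized time, by a relative amount of order $\sigma\sqrt{\ln(1/\sigma)}$. Stronger noise reduces it below the noiseless value. This accounts for the weak growth of $\mathrm{mpt}_{\min}$ reported in [1].

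For the parameters of [1], substitution gives the following values.

| $x$ | 0.33 | 0.35 | 0.36 | 0.38 |
|---|---|---|---|---|
| $-f/\gamma$ | 0.0353 | 0.0434 | 0.0436 | 0.0366 |

Parabolic interpolation yields $A_0\approx0.0438$ and $c\approx0.0048$, so $\omega_c\approx0.0076$ at $A=0.06$. At this amplitude, [1] reports the delay at $\omega=0.005$, $0.007$ and $0.0074$, and finds that transitions at higher frequencies need stronger noise. The agreement is only indicative, since $A-A_0$ is not very small there.

If the target is a level in $(x_m,x_0]$, step 5 is omitted and the passage ends at the phase $\pi/2$. Then (6) holds with $\Psi=(1+3q)/[2(1-q)]$, and the sharp bound on the delay factor becomes 5.

## 4. Conclusions

We have given an analytical theory of the two effects observed numerically in [1]. An optimal driving frequency exists at every amplitude and noise intensity, and it survives averaging over the initial phase.

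Near a non-degenerate threshold, the mpt obeys the law (6), in which the model enters only through $A_0$ and $c$. Its global minimum over all frequencies is given by Theorem 3. In this limit, noise delays the transition exactly when the frequency is below the cut-off. The delay is unimodal in the noise intensity, and its factor has the sharp bound three.

Theorems 2–4 concern the scaling limit and rely on (H2). Far from the threshold we have proved that the optimum exists but have not located it. Uniqueness of the optimal frequency and a closed form for $\Gamma$ remain open.
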